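\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diffusion can destroy global stability]{Diffusion can destroy global stability in a single species reaction-diffusion equation with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t=\Delta u-u+g(u(t-h,x))$ $(*)$ in $\R^m$, where $g$ is unimodal, has negative Schwarzian and has one positive fixed point $\kappa$. A well known condition on $h$ and $g'(\kappa)$ makes $\kappa$ globally stable for the equation without diffusion, and gives wavefronts of $(*)$ at every speed $c\ge c_*$. We prove that it does not make $\kappa$ globally stable for $(*)$. For an explicit $g$, with $g'(\kappa)$ as close as we like to any given number below $-1$, and for large $m$, equation $(*)$ has a localized pulse which oscillates about $\kappa$ forever. Without the Schwarzian assumption this happens for arbitrarily small delays: one and the same equation is globally stable in all dimensions up to a constant multiple of $h^{-2}$, and has such a pulse in a higher dimension.
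\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with positive bounded solutions of the population model
\begin{equation}\label{pde}
u_t(t,x)=\Delta u(t,x)-u(t,x)+g(u(t-h,x)),\qquad x\in\R^m,
\end{equation}
whose birth function $g$ has two fixed points, $0$ and $\kappa>0$. The diffusive Nicholson and Mackey--Glass equations are of this form. Solutions independent of $x$ satisfy
\begin{equation}\label{dde}
u'(t)=-u(t)+g(u(t-h)).
\end{equation}
We call $\kappa$ \emph{globally stable in dimension $m$} if it attracts, uniformly on $\R^m$, every solution of \eqref{pde} with a continuous bounded initial datum of positive infimum. This property guarantees that an invasion leaves the state $\kappa$ behind it. Write $\Gamma=g'(\kappa)$. We use the following smooth and subtangential form of the basic hypothesis of E.~Trofimchuk and S.~Trofimchuk \cite{TT}:
\begin{description}
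\item[(H)] $g\in C^\infty(\R_+,\R_+)$, $g(0)=0$, $g'(0)>1$, and $0<g(u)\le g'(0)u$ for $u>0$. The function $g$ has one positive fixed point and one critical point, a maximum. Away from this point, $Sg=g'''/g'-\frac32(g''/g')^2<0$ on $(0,\infty)$.
\end{description}

Convergence to $\kappa$ has been proved in two ways. The first one ignores the delay. The closed range $I$ of a bounded entire solution satisfies $I\subseteq g(I)$, so that Singer's theorem gives global stability whenever $|\Gamma|\le1$. This works in every dimension; see \cite{YZ} for the method, and \cite{So,ST} for global stability of wavefronts under conditions of this kind.

The second way makes use of the size of the delay, and applies to \eqref{dde} and to the equation for wave profiles. Assume (H) and
\begin{equation}\label{gsc}
e^{-h}>\frac{\Gamma^2+\Gamma}{\Gamma^2+1}.
\end{equation}
Then $\kappa$ attracts all positive solutions of \eqref{dde} \cite{GT}, and \eqref{pde} has a planar wavefront joining $0$ to $\kappa$ at every speed $c\ge c_*$, where $c_*$ is the linear minimal speed \cite[Theorem 1.1]{TT}. Sharper conditions of the $3/2$ type are given in \cite{FT,LTT}. Their model is Wright's equation, for which local stability is now known to imply global stability \cite{BJ}; the same was conjectured for equations with negative Schwarzian in \cite{LP,LTT}. In \cite{TT} it is conjectured, moreover, that global stability of \eqref{dde} is what decides whether all speeds $c\geq c_*$ are admissible.

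The question left by these works is whether the delay-dependent conditions also control the partial differential equation. There is good reason to expect so: at the linear level diffusion never destabilizes $\kappa$, and under \eqref{gsc} planar waves behave exactly as \eqref{dde} predicts. We show that the answer is negative.

By an \emph{oscillating pulse} we mean a bounded solution $u$ of \eqref{pde}, defined for all $t\in\R$ and radial in $x$, such that
\begin{itemize}
\item $\inf u>0$, and $u(t,x)\to\kappa$ as $|x|\to\infty$, uniformly in $t$;
\item for some $L,\delta>0$, the function $u-\kappa$ takes values $\ge\delta$ and values $\le-\delta$ in every strip $[t,t+L]\times\R^m$.
\end{itemize}
If there is such a solution, then $\kappa$ is not globally stable. For $\zeta>1$, set
\begin{equation}\label{gN}
g_N(u)=\frac{Nu}{\zeta\left(1+u\ln\left(1+e^{N(1-1/u)}\right)\right)},\qquad s_*=\ln\frac{\zeta}{\zeta-1}.
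\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
For every $\zeta>1$ there is $h_1<(e-2)s_*$ with the following property. Let $h\in(h_1,(e-2)s_*)$, $m\ge m_0(\zeta,h)$ and $N\ge N_0(\zeta,h,m)$. Then $g=g_N$ satisfies {\rm(H)} and \eqref{gsc}, and Eq.~\eqref{pde} has an oscillating pulse in $\R^m$. Here $g_N'(\kappa)\to-\zeta$ as $N\to\infty$.
\end{theorem}

In these examples \eqref{dde} is globally stable and wavefronts exist at all speeds $c\ge c_*$. The delay is far from critical: for large $\zeta$ we have $h|\Gamma|\approx e-2\approx0.72$, whereas \eqref{gsc}, the $3/2$ condition and local stability allow $h|\Gamma|$ up to about $1$, $3/2$ and $\pi/2$, respectively. So none of these conditions extends to \eqref{pde} in the class (H), and the diffusive version of the Wright type conjecture is false. The failure begins as soon as one leaves the range $|\Gamma|\le1$ of the first method.

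Without the Schwarzian assumption, no delay is small enough for all dimensions. Fix a smooth nonincreasing function $g_*$ on $[1,\infty)$ with $g_*=3/2$ on $[1,2]$ and $g_*(+\infty)=1/2$. Let $\mathcal G$ be the class of smooth functions $g$ which equal $g_*$ on $[1,\infty)$, are nondecreasing on $[0,1/2]$ and nonincreasing on $[1/2,\infty)$, and satisfy $g(0)=0$ and $u<g(u)\le g'(0)u$ on $(0,1]$. Here $\kappa=3/2$ and $\Gamma=0$.

\begin{theorem}\label{small}
{\rm(a)} There is $c_0>0$ such that, if $h\sqrt m\le c_0$, then $\kappa$ is globally stable in dimension $m$ for every $g\in\mathcal G$.

{\rm(b)} If $0<h<(e-2)\ln2$ and $m\ge m_0(h)$, then Eq.~\eqref{pde} has an oscillating pulse in $\R^m$ for some $g\in\mathcal G$.
\end{theorem}

The closest earlier results known to us concern Hutchinson's equation $u_t=\Delta u+u(1-u(t-h,x))$. Luckhaus \cite{L} found that boundedness of its solutions depends on the dimension, and Friesecke \cite{F1} constructed exponentially growing solutions. Convergence for small delays on bounded domains is studied in \cite{F2}. In contrast with \cite{F1,L}, our birth functions are bounded and our solutions are bounded and localized. We do not decide the conjectures of \cite{TT} on planar speeds; other limitations are listed in Remark~\ref{lim}.

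The mechanism can be described informally as follows. In high dimension, the heat flow acts on radial functions as transport towards the origin. A concentrated burst of births creates an overcrowded region, in which births are shut off one delay later. In \eqref{dde}, the population can keep falling for at most the time $h$ after it has come down to $\kappa$. In \eqref{pde}, a transport line can run through the sterile region for the longer time $h/(e-2)$. The resulting deeper fall reaches the peak of $g$ and fires a new burst.

The paper is organized as follows. Section 2 deals with $g_N$ and with the characteristic equations at $\kappa$. Section 3 describes the region occupied by one burst. In Section 4 we determine where and when the next burst occurs. Theorem \ref{main} is proved in Section 5 by a shooting argument, and Theorem \ref{small} in Section 6.

\section{The birth function and characteristic equations}

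On $(1,\infty)$, the functions $g_N$ approximate the M\"obius function
$$r(u)=\frac{u}{\zeta(u-1)},\qquad r(1+1/\zeta)=1+1/\zeta,\quad r'(1+1/\zeta)=-\zeta,\quad r(+\infty)=1/\zeta .$$
This choice is suggested by \cite{LP,LTT}, where M\"obius functions serve as comparison functions for nonlinearities with negative Schwarzian.

\begin{lemma}\label{lg}
For $N\ge2\zeta$, the function $g_N$ satisfies {\rm(H)}, decreases on $[1,\infty)$, and $g_N(u)\ge Nu/(2\zeta)$ on $[0,1]$. As $N\to\infty$, $g_N\to r$ uniformly with two derivatives on $[1+\epsilon,\infty)$, for each $\epsilon>0$. If $h<s_*$, then \eqref{gsc} holds for large $N$.
\end{lemma}

\begin{proof}
The quotient $g_N(u)/u$ decreases strictly from $N/\zeta$ to $0$, which gives the subtangency and the unique positive fixed point. With $z=1-1/u$ we have $g_N=1/(\zeta q(z))$, where
$$q(z)=\frac{1-z+\ln(1+e^{Nz})}{N},\qquad q'(z)=\frac{(N-1)e^{Nz}-1}{N(1+e^{Nz})}.$$
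So $q'$ has one zero, which is negative, and $\ln|q'|$ is strictly concave on each side of it. Hence $Sq=(\ln|q'|)''-\frac12((\ln|q'|)')^2<0$. Composition with M\"obius maps preserves this sign. The lower bound follows from $1+\ln2<2$. The convergence follows from $q(z)\to z$ in $C^2[z_0,1]$ for each $z_0>0$. Finally, $e^{-s_*}=(\zeta^2-\zeta)/\zeta^2>(\zeta^2-\zeta)/(\zeta^2+1)$.
\end{proof}

\begin{lemma}\label{lchar}
Let $h<s_*$. There is $K$ such that, for all large $N$ and all $\mu\ge1$, the fundamental solution $y_\mu$ of $y'(t)=-\mu y(t)+\Gamma y(t-h)$ satisfies $|y_\mu(t)|\le Ke^{-t/K}$.
\end{lemma}

\begin{proof}
For $\mu\ge\zeta+2$, the function $|y_\mu|$ is dominated by the fundamental solution of $y'=-(\zeta+2)y+(\zeta+1)y(t-h)$, which decays exponentially. The remaining $\mu$ form a compact set. It is therefore enough to show that all roots of $z+\mu+\zeta e^{-zh}=0$ have negative real parts. This is true for $h=0$. A root $z=i\theta$ requires $\cos\theta h<0$ and $\theta^2\le\zeta^2-1$, so it cannot appear before $h=\frac\pi2(\zeta^2-1)^{-1/2}$. But $s_*\le(\zeta^2-\zeta)^{-1/2}\le\sqrt2\,(\zeta^2-1)^{-1/2}$.
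\end{proof}

\section{Bursts and their traces}

We use the coordinates
$$\rho=\frac{|x|^2}{2m},\qquad a=t+\rho,$$
and call $a$ the \emph{label} of the point $(t,x)$. On radial functions $\Delta=\partial_\rho+(2\rho/m)\partial_\rho^2$, so the lines of constant label are the transport lines mentioned above. Let $P_s=e^{s\Delta}$.

The heat flow of the point mass $(4\pi T)^{m/2}\delta_0$ equals $\exp(mJ_T/2)$, where $J_T=\ln(T/t)-\rho/t$. In the coordinates $(a,\rho)$,
$$\partial_\rho J_T=-\rho/t^2,\qquad \partial_aJ_T=(\rho-t)/t^2 .$$
Thus $\{J_T>0\}=\{0<a<T,\ \rho<R_T(a)\}$, where the graph of $R_T$ is given by
$$\rho=t\ln(T/t),\qquad a=t+\rho,\qquad 0<t<T.$$
Since $R_T'=1-1/\ln(T/t)$, the function $R_T$ is strictly concave. It vanishes at $0$ and $T$, and attains its maximum $T/e$ at $a=2T/e$.

We parametrize the delay by $\nu>0$, setting
\begin{equation}\label{T0}
T_0=(s_*+\nu)e^{s_*/(s_*+\nu)},\qquad h=T_0-2s_*-\nu .
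\end{equation}
As $\nu$ runs over $(0,\infty)$, the delay $h$ decreases from $(e-2)s_*$ to $0$. The point $t=s_*+\nu$, $\rho=s_*$ lies on the graph of $R_{T_0}$, so that
\begin{equation}\label{edge}
R_{T_0}(T_0-h)=s_*,\qquad R_{T_0}'(T_0-h)=-\nu/s_* .
\end{equation}

In Sections 3--5, $\nu$ is small and
$$\eta=\nu^2,\quad \omega=\nu^{9/2},\quad \epsilon=\nu^6,\quad T_\pm=T_0\pm\eta,\quad \rho_1=(T_0+2\eta)/e .$$
Then $T_0=es_*+O(\nu^2)$, $\rho_1=s_*+O(\nu^2)$ and $\sqrt\omega\ll\eta$. The positive constants $c,C$ depend only on $\zeta$, while $C_\nu$ may also depend on $\nu$. We fix $\nu$ first, then take $m$ large and $N\ge m$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $m\to\infty$, uniformly in $N$, in the point considered and in the bursts defined next.

A \emph{burst of size $T\in[T_-,T_+]$ at time $t_0$} is a continuous function $E(t,x)\ge0$, radial in $x$, supported in $\{t_0\le t\le t_0+\omega,\ \rho\le\omega\}$, with $\iint E=(4\pi T)^{m/2}$. Its \emph{trace} is
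$$\Sigma(t)=\int_{-\infty}^te^{-(t-s)}P_{t-s}E(s)\,ds .$$

\begin{lemma}\label{lb}
Let $\Sigma$ be the trace of a burst of size $T$ at time $0$, and let $I$ be a fixed small interval centered at $2s_*$. For large $m$ the following holds.

{\rm(i)} With $d=(\sqrt\rho-\sqrt\omega)_+^2$ and the supremum taken over positive $\sigma\in[t-\omega,t]$,
$$\Sigma(t,x)\le e^{\omega-t}\sup_\sigma\left(\frac T\sigma e^{-d/\sigma}\right)^{m/2}.$$
In particular, $\Sigma\le e^{\omega-t}(\rho_1/\rho)^{m/2}$ for $\rho\ge\rho_1$.

{\rm(ii)} There is a function $R$ with $\|R-R_T\|_{C^1(I)}\le C\sqrt\omega$ such that, for $b\in I$ and $|a-b|\le m^{-1/4}$,
$$\Sigma\ge m\ \text{ if }\ \rho\le R(b)-m^{-1/8},\qquad \Sigma\le m^{-2}\ \text{ if }\ \rho\ge R(b)+m^{-1/8}.$$

{\rm(iii)} There is $A=T+O(\omega)$ such that $\Sigma(A+\delta,0)=o(1)$ for each fixed small $\delta>0$, and such that the following holds for small $\vartheta\ge\eta$. If $|t-T_0|+\rho\le\vartheta$ and $\Sigma(t,x)\le2$, then
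\begin{equation}\label{left}
A-a\le C\vartheta\rho+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The trace is an average, over the points $(t',x')$ of the burst, of the functions
\begin{equation}\label{ker}
e^{-\sigma}\exp\left\{\frac m2\left(\ln\frac T\sigma-\frac{|x-x'|^2}{2m\sigma}\right)\right\},\qquad \sigma=t-t',
\end{equation}
taken to be zero for $\sigma\le 0$. Here $|x'|^2\le2m\omega$, which gives the first bound in (i). The second follows from $\sup_{\sigma>0}(T/\sigma)e^{-d/\sigma}=T/(ed)$ and $(\sqrt{\rho_1}-\sqrt\omega)^2>T_+/e$.

Set $J=(2/m)\ln\Sigma$. By \eqref{ker}, on fixed compact subsets of $\{t>0,\ \rho\ge0\}$,
\begin{equation}\label{J}
J=J_T+O(\sqrt\omega).
\end{equation}
A logarithmic derivative of $\Sigma$ is a weighted average of the logarithmic derivatives of the functions \eqref{ker}. So \eqref{J} holds in $C^1$ on compact subsets of $\{t>0,\ \rho>0\}$. Near the graph of $R_T|_I$ we have $\partial_\rho J\le-c$, and we define $R$ by $J(a,R(a))=0$. The inequalities in (ii) follow near the graph from the bounds on the derivatives of $J$, and away from it from \eqref{J} and (i).

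At $x=0$, formula \eqref{ker} gives $J(t,0)=\ln(T/t)+O(\omega)$, and also $T_0\,\partial_tJ(t,0)=-1+O(\vartheta)$ for $|t-T_0|\le2\vartheta$. Define $A$ by $J(A,0)=0$. The first claim of (iii) follows. Since the burst is radial and the mean of $e^{x\cdot x'/2\sigma}$ over a sphere in $x'$ is at least $1$, we also have $J(t,\rho)\ge J(t,0)-\rho/(t-\omega)$. For $t\le A$ this yields
$$T_0J(t,\rho)\ge(1-C\vartheta)(A-t)-(1+C\vartheta)\rho .$$
If $\Sigma\le2$, the left side is at most $o(1)$, and \eqref{left} follows. For $t>A$, inequality \eqref{left} is trivial.
\end{proof}

\section{Solutions driven by bursts}

We split $g=g_N$ into a moderate part and a peak:
$$\bar g(u)=g(\max\{u,1+\epsilon\}),\qquad f=g-\bar g .$$
The function $\bar g$ is nonincreasing, its size and Lipschitz constant are at most $C_\nu$, and $\bar g\ge g(+\infty)\ge1/(2\zeta)$. By Lemma \ref{lg}, for large $N$,
\begin{equation}\label{f}
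f\ge0\ \text{ on }[1/(2\zeta),\infty),\qquad f\ge cN\ \text{ on }[1/(2\zeta),1],\qquad f=0\ \text{ on }[1+\epsilon,\infty).
\end{equation}

Call bursts $E_0,\dots,E_k$, of sizes $T^0,\dots,T^k$ and at times $t_0=0,t_1,\dots,t_k$, \emph{admissible} if $|t_{j+1}-t_j-T_0-h|\le2\eta$ for all $j<k$. From now on, $\Sigma$ is the sum of their traces. We denote by $R_j$ and $A_j$ the objects of Lemma \ref{lb} for $E_j$, translated in time by $t_j$. Define $U=\Sigma+v$ by the method of steps from
\begin{equation}\label{v}
v_t=\Delta v-v+\bar g(U(t-h,x)),\qquad v=\kappa\ \text{ for }t\le0 .
\end{equation}
Then $1/(2\zeta)\le v\le C_\nu$. All estimates below are uniform in $k$.

\begin{lemma}\label{lout}
For $\rho\ge\rho_1$ and all $t$, we have $|v-\kappa|\le C_\nu m^{-1/4}(\rho_1/\rho)^{(m-1)/4}$.
\end{lemma}

\begin{proof}
Let $B=\{\rho\le\rho_1\}$, $w=v-\kappa$ and $F=\bar g(U)-\kappa-\Gamma w$. Then
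$$w_t=\Delta w-w+\Gamma w(t-h)+F(t-h).$$
Let $\Phi(t)=\sup_{s\le t}\|F(s)\|_{L^2}$. The Fourier transform and Lemma \ref{lchar} give $\|w(t)\|_{L^2}\le K^2\Phi(t-h)$. As $\|\nabla P_s\|_{L^2\to L^2}\le s^{-1/2}$, we also get $\|\nabla w(t)\|_{L^2}\le C_\nu\Phi(t-h)$. These constants do not depend on $m$. By the radial inequality of Strauss \cite{S}, obtained by integrating $\partial_{|x|}(w^2)$ from $|x|$ to $\infty$,
$$w(t,x)^2\le\frac{2\|w\|_{L^2}\|\nabla w\|_{L^2}}{m\,|B_1|\,|x|^{m-1}},$$
where $B_1$ is the unit ball. The radius of $B$ is $\sqrt{2m\rho_1}$, so that outside $B$
\begin{equation}\label{str}
|w(t,x)|\le C_\nu\,\Phi(t-h)\,|B|^{-1/2}\,m^{-1/4}(\rho_1/\rho)^{(m-1)/4}.
\end{equation}

Now $|F|\le C_\nu$ in $B$, and $|F|\le C_\nu(\Sigma+w^2)$ outside $B$. By Lemma \ref{lb}(i), $\|\Sigma\|_{L^2(\R^m\setminus B)}\le C|B|^{1/2}$. Suppose that $\Phi(t-h)\le M|B|^{1/2}$. Then \eqref{str} gives
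$$\Phi(t)\le\left(C_\nu+C_\nu M^2m^{-1/4}\right)|B|^{1/2}.$$
With $M=2C_\nu$ and $m$ large, this is again at most $M|B|^{1/2}$. Since $\Phi(0)=0$, the bound holds for all $t$, and the lemma follows from \eqref{str}.
\end{proof}

\begin{lemma}\label{ltr}
At a point with label $a$ and $\rho\le\rho_1$,
\begin{equation}\label{tr}
v=\kappa+\int_\rho^{\rho_1}e^{\rho-y}\,(\gamma(y)-\kappa)\,dy+o(1),
\end{equation}
where $\gamma(y)$ is an average of values of $\bar g(U)$ at points whose label and $\rho$-coordinate lie within $m^{-1/4}$ of $a-h$ and $y$, respectively.
\end{lemma}

\begin{proof}
With $\sigma=\rho_1-\rho+m^{-1/4}$, write
$$v(t)=e^{-\sigma}P_\sigma v(t-\sigma)+\int_0^\sigma e^{-s}P_s\,\bar g(U(t-h-s))\,ds .$$
The operator $P_s$ averages over the points $x+\sqrt{2s}\,G$, where $G$ is a standard Gaussian vector. Their $\rho$-coordinate has mean $\rho+s$ and variance $(4\rho s+2s^2)/m$. So it is within $m^{-1/4}$ of $\rho+s$ with probability $1-O(m^{-1/2})$. The integrands are bounded by $C_\nu$. It remains to apply Lemma \ref{lout} to the first term and to put $y=\rho+s$ in the second.
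\end{proof}

If births are shut off completely during a time $s$, the population falls from $\kappa$ to $V(s)+o(1)$, where
$$V(s)=1/\zeta+e^{-s},\qquad V(s_*)=1 .$$
The next result is the core of the proof. It locates the set $Z=\{U\le1+\epsilon\}$, outside of which the peak $f$ is inactive.

\begin{proposition}\label{cycle}
There is $\delta=\delta(\nu)>0$ such that the following holds for large $m$. The set $Z$ is the union of sets $Z_j\subseteq\{|t-t_j-T_0|\le h/4,\ \rho\le\rho_1\}$, $j=0,\dots,k$, and:

{\rm(a)} either $U(A_k+\delta,0)\le1-\delta$, or $Z_k\subseteq\{|t-A_k|\le\omega/2,\ \rho\le\omega\}$;

{\rm(b)} if $T^k=T_+$, then the first alternative holds; if $T^k=T_-$, then $Z_k=\emptyset$.
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\emph{Step (i): estimates near $\rho=\rho_1$.} Consider the strip $\rho\ge\rho_1-\nu$. Since $\bar g\ge1/\zeta-o(1)$, formula \eqref{tr} gives $v\ge\kappa-C(\rho_1-\rho)_+-o(1)$ there. Thus $U\ge v$ stays in a range where $|\bar g'|\le C$, and $\bar g(U)\le\kappa+C(\rho_1-\rho)_++o(1)$. Using \eqref{tr} again, we obtain in the strip
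\begin{equation}\label{up}
v\le\kappa+C(\rho_1-\rho)_+^2+o(1).
\end{equation}

Say that a label $b$ is \emph{clear above $y_0$} if $\Sigma\le1/m$ whenever $|a-b|\le m^{-1/4}$ and $\rho\ge y_0+m^{-1/8}$. Suppose that $a-h$ is clear above some $y_0\in[\rho_1-\nu,\rho_1]$. Then \eqref{up} gives $\gamma(y)\ge\kappa-C(\rho_1-y)^2-o(1)$ for $y\ge y_0+o(1)$. For smaller $y$ we have $\gamma(y)\ge1/\zeta-o(1)$. Hence, at the points with label $a$,
\begin{align}
v&\ge\kappa-C(\rho_1-\rho)^3-o(1)&&\text{if }y_0\le\rho\le\rho_1,\label{lo1}\\
v&\ge V(y_0-\rho)-C(\rho_1-y_0)^3-o(1)&&\text{if }\rho\le y_0.\label{lo2}
\end{align}

By Lemma \ref{lb}(i), the trace of $E_j$ is exponentially small in the strip $\rho_1-\nu\le\rho\le\rho_1+o(1)$, except at labels within $C\sqrt\nu$ of $t_j+2s_*$. The factors $e^{t_j-t}$ allow us to sum over $j$. So every label $b$ is clear above $\rho_1-\nu$, unless $|b-t_j-2s_*|\le C\sqrt\nu$ for some $j$. In that case, by Lemma \ref{lb}(ii), it is clear above $\max\{R_j(b),\rho_1-\nu\}$.

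\emph{Step (ii): rough location of $Z$.} Take a point of $Z$ with coordinates $(a,\rho)$. Then $v\le1+\epsilon$, so $\rho<\rho_1-\nu$ by Lemma \ref{lout} and Step (i). If $a-h$ is clear above $y_0\in[\rho_1-\nu,\rho_1]$, then \eqref{lo2} gives
$$y_0-\rho\ge s_*-C\nu^6-C(\rho_1-y_0)^3 .$$
As $\rho_1=s_*+O(\nu^2)$, this implies $(\rho_1-y_0)+\rho\le C\nu^2$. In particular, $y_0=\rho_1-\nu$ is impossible. Hence $|a-h-t_j-2s_*|\le C\sqrt\nu$ for some $j$, we may take $y_0=R_j(a-h)$, and
\begin{equation}\label{touch}
R_j(a-h)\ge s_*+\rho-C\nu^6,\qquad \rho\le C\nu^2 .
\end{equation}
The maximum of $R_{T^j}$ is nondegenerate and equals $s_*+O(\nu^2)$. So \eqref{touch} forces $|a-h-t_j-2s_*|\le C\nu$, that is, $|a-t_j-T_0|\le C\nu$. This proves the first assertion.

\emph{Step (iii): precise location of $Z_k$.} Drop the index $k$ in $R_k,A_k,T^k$, and set
$$D=R(A-h)-s_* .$$
The derivative of $R_T(T-h)$ with respect to $T$ is $1/e+O(\nu)$. By \eqref{edge} and Lemma \ref{lb},
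\begin{equation}\label{D}
D=(T-T_0)/e+O(\nu\eta+\sqrt\omega).
\end{equation}
Take a point of $Z_k$. It satisfies \eqref{left} with $\vartheta=C\nu$. Hence the labels between $a-h$ and $A-h$ lie in $t_k+T_0-h+[-C\nu^2,C\nu]$. On this interval $-C\nu\le R'\le-c\nu$, by \eqref{edge}, the concavity of $R_T$ and Lemma \ref{lb}(ii).

If $a\ge A$, then \eqref{touch} gives $\rho+c\nu(a-A)\le D+C\nu^6$. If $a<A$, then \eqref{touch} and \eqref{left} give
$$\rho\le D+C\nu^6+C\nu(A-a)\le D+C\nu^6+C\nu^2\rho+o(1).$$
In both cases,
\begin{equation}\label{pin}
\rho+\nu|a-A|\le C(D+C\nu^6)\quad\text{on }Z_k .
\end{equation}

\emph{Step (iv): the value at the origin.} Let $\delta=\nu^6$, $a=A+\delta$ and $y_0=R(a-h)$. Then $y_0=s_*+D+O(\nu^6)$ and $\rho_1-y_0=O(\nu^2)$. We use \eqref{tr} at $\rho=0$.

For $y\le y_0-o(1)$, Lemma \ref{lb}(ii) gives $\gamma(y)=1/\zeta+o(1)$. The labels near $a-2h$ stay away from all the numbers $t_j+2s_*$, so they are clear above $\rho_1-\nu$. Applying \eqref{lo1} at the labels near $a-h$, we find $\gamma(y)\le\kappa+C\nu^6+o(1)$ for $y\ge y_0-o(1)$. Finally, $\Sigma(A+\delta,0)=o(1)$ by Lemma \ref{lb}(i),(iii). Therefore
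$$U(A+\delta,0)\le V(y_0)+C\nu^8+o(1).$$
Consequently, there is $C_1=C_1(\zeta)$ such that $D\ge C_1\nu^6$ implies $U(A+\delta,0)\le1-\delta$. If instead $D<C_1\nu^6$, then \eqref{pin} gives $\rho+|t-A|\le C\nu^5\le\omega/2$ on $Z_k$. This proves (a).

By \eqref{D}, $D\ge\eta/4$ if $T=T_+$, and $D\le-\eta/4$ if $T=T_-$. In the latter case \eqref{pin} shows that $Z_k$ is empty. This proves (b).
\end{proof}

\section{Oscillating pulses of Eq.~\eqref{pde}}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $h_1$ so that, for $h\in(h_1,(e-2)s_*)$, the number $\nu$ in \eqref{T0} is small enough for Sections 3 and 4. Fix such an $h$ and a large $m$. By Lemma \ref{lg}, it only remains to construct the pulse.

Given admissible bursts $E_0,\dots,E_k$, let $U_k$ be the corresponding function $U$. Define
\begin{equation}\label{next}
E_{k+1}(t,x)=\begin{cases}f(U_k(t-h,x)),& t-h\ge t_k+T_0-h/2,\\ 0&\text{otherwise},\end{cases}
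\end{equation}
and define $T^{k+1}\ge0$ by $\iint E_{k+1}=(4\pi T^{k+1})^{m/2}$. By \eqref{f} and Proposition \ref{cycle}, $E_{k+1}$ is continuous, radial, nonnegative, and supported in the translate of $Z_k$ by the time $h$.

Near the point $(A_k+\delta,0)$, the function $U_k$ has a modulus of continuity independent of $N$, of $k$ and of the bursts. Indeed, the source in \eqref{v} is bounded by $C_\nu$, and the bursts have bounded mass and ended at least $T_0/2$ earlier. So, in the first alternative of Proposition \ref{cycle}(a), we have $U_k\le1$ on a set whose measure is bounded below independently of $N$. By \eqref{f}, we can choose $N_0$ so that this alternative implies $T^{k+1}>T_+$ for $N\ge N_0$. We obtain three facts:
\begin{enumerate}
\item if $T^k=T_-$, then $T^{k+1}=0$;
\item if $T^k=T_+$, then $T^{k+1}>T_+$;
\item if $T^{k+1}\in[T_-,T_+]$, then $E_{k+1}$ is a burst at the time $t_{k+1}=A_k+h-\omega/2$, and $E_0,\dots,E_{k+1}$ are admissible.
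\end{enumerate}

Now let $E_0$ be the multiple of size $\theta\in I_0=[T_-,T_+]$ of a fixed burst at time $0$. Suppose that, for $\theta$ in a compact interval $I_k$, rule \eqref{next} generates admissible bursts $E_0,\dots,E_k$. Suppose also that they depend continuously on $\theta$ in the uniform norm, and that $T^k$ takes both values $T_\pm$ on $I_k$.

We have $U_k=U_j$ for $t\le t_{j+1}$, and $Z_j$ lies in this time range. Therefore
\begin{equation}\label{sum}
f(U_k(t-h,x))=(E_1+\dots+E_{k+1})(t,x).
\end{equation}
The supports in \eqref{sum} lie in a fixed compact set, and $U_k$ depends continuously on $\theta$. Hence so do $E_{k+1}$ and $T^{k+1}$. By (1) and (2), there is a compact interval $I_{k+1}\subset I_k$ which $T^{k+1}$ maps onto $[T_-,T_+]$. By (3), the induction continues.

Take $\theta\in\bigcap_kI_k$ and let $u=\lim_kU_k$. By \eqref{v} and \eqref{sum},
$$u_t=\Delta u-u+g(u(t-h,x))+E_0 .$$
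So $u$ solves \eqref{pde} for $t>\omega$. It is bounded because $g$ is, and $u\ge1/(2\zeta)$. By Lemmas \ref{lb}(i) and \ref{lout}, $u\to\kappa$ as $|x|\to\infty$, uniformly in $t$. For every $k$ we have $u(t_k+T_0/2,0)\ge\kappa+1$ by \eqref{J}. Also $u\le1+\epsilon$ somewhere in $Z_k$, since $E_{k+1}\ne0$. By parabolic estimates, a subsequence of the translates $u(\cdot+t_k,\cdot)$ converges locally uniformly to an entire solution. This solution is an oscillating pulse.
\end{proof}

\begin{remark}[Limitations]\label{lim}
We have no explicit value for $m_0$, and the pulse, which is found by shooting, is not claimed to be periodic or stable. The argument needs a very high peak of $g$ next to a moderate slope at $\kappa$, and does not apply to the Nicholson or Mackey--Glass functions. Two questions remain open in the class (H): whether \eqref{gsc} suffices in dimensions $1,2,3$, and whether pulses exist for arbitrarily small $h$ when $\Gamma<-1$ is fixed.
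\end{remark}

\section{Small delays}

\begin{proof}[Proof of Theorem \ref{small}{\rm(a)}]
A solution with a bounded initial datum of positive infimum stays in a compact subset of $(0,\infty)$. Passing to limits of translates, we see that it suffices to prove $u\equiv\kappa$ for every bounded entire solution with $\mu=\inf u>0$. Since $\mu\ge\inf g(u)$, we have $\mu\ge1/2$. If $\mu\ge1$, then $g(u)\le\kappa$, so $u\le\kappa$. Hence $g(u)\equiv\kappa$ and $u\equiv\kappa$.

Suppose then that $1/2\le\mu<1$. After another passage to the limit, we may assume that $u\geq\mu$ and $u(0,0)=\mu$. The function $y=u-\mu\ge0$ satisfies
\begin{equation}\label{y}
y_t-\Delta y+y\ge\tfrac12-\mathbf 1_{\{u(t-h,x)>2\}} .
\end{equation}
The right side is at least $-1/2$ and $y(0,0)=0$. Therefore $P_sy(-s)(0)\le(e^s-1)/2$ for all $s>0$.

Let $\Omega_s=\{x:u(-s-h,x)>2\}$. On this set $y(-s-h,\cdot)\ge1$, so $P_{s+h}\mathbf 1_{\Omega_s}(0)\le(e^{s+h}-1)/2$. The relative entropy of the Gaussian measure of $P_s$ with respect to that of $P_{s+h}$ is
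$$\frac m2\left(\ln\frac{s+h}s-\frac h{s+h}\right)\le\frac{mh^2}{4s^2}.$$
By Pinsker's inequality, $P_s\mathbf 1_{\Omega_s}(0)\le(e^{s+h}-1)/2+h\sqrt m/s$. Applying \eqref{y} on the time interval $[-1/4,0]$, we get
$$0\ge\int_0^{1/4}e^{-s}\left(\frac12-\min\left\{1,\frac{e^{s+h}-1}2+\frac{h\sqrt m}s\right\}\right)ds .$$
As $h\sqrt m\to0$, the right side tends to $\int_0^{1/4}(e^{-s}-\frac12)\,ds>0$. This is a contradiction if $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}{\rm(b)}]
Take $\zeta=2$, so that $s_*=\ln2$, and define $\nu$ and $T_0$ by \eqref{T0}. Now $\nu$ is fixed but need not be small, and constants may depend on $h$. Take $\eta$ small, $\omega=\eta^3$ and $\epsilon=0$, with $T_\pm$ and $\rho_1$ as before.

Let $\bar g(u)=g_*(\max\{u,1\})$. Choose $g\in\mathcal G$ equal to $\bar g+Nf_0$ on $[1/2,\infty)$, where $f_0$ is a fixed smooth nonincreasing function, positive on $[1/2,1)$ and zero on $[1,\infty)$. Lemma \ref{lb} holds with the same proof, for an interval $I$ centered at $T_0-h$. Lemmas \ref{lout} and \ref{ltr} hold with $\Gamma=0$. The shooting argument of Section 5 is unchanged, except that we use $U\ge1/2$ and $f=Nf_0\ge c(\delta)N$ on $[1/2,1-\delta/2]$. So we only have to prove Proposition \ref{cycle} in the present setting.

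Here $v\le3/2$. Hence $\bar g(U)=\kappa$ wherever $\Sigma\le1/2$, while $\bar g(U)=1/2+o(1)$ wherever $\Sigma\ge m$. If $a-h$ is clear above any $y_0\in[0,\rho_1]$, then \eqref{tr} gives, for $\rho\le\rho_1$,
\begin{equation}\label{exact}
v\ge V((y_0-\rho)_+)-o(1).
\end{equation}
When $a-h\in t_j+I$ and $y_0=R_j(a-h)$, equality holds up to $o(1)$.

Extend $R_{T_0}$ by zero outside $(0,T_0)$, and let $\vartheta>0$ be arbitrary. For small $\eta$ and large $m$, Lemma \ref{lb}(i) shows that every label $b$ is clear above $\max_jR_{T_0}(b-t_j)+\vartheta$. Take a point of $Z$. By \eqref{exact}, for some $j$ the number $a'=a-t_j$ satisfies
$$R_{T_0}(a'-h)-\rho\ge s_*-2\vartheta .$$
Since $\Sigma\le1$ at this point, \eqref{J} gives $\rho\ge R_{T_0}(a')-\vartheta$.

The function $R_{T_0}(a'-h)-R_{T_0}(a')$ is nonpositive outside $(h,T_0+h)$. It increases strictly on $[h,T_0]$, by strict concavity. It equals $s_*$ at $T_0$ and decreases strictly on $[T_0,T_0+h]$, by \eqref{edge}. Thus $Z$ lies in arbitrarily small neighborhoods of the points $(t_j+T_0,0)$, provided that $\eta$ is small enough.

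In such a neighborhood, \eqref{exact} gives $R_k(a-h)\ge s_*+\rho-o(1)$ on $Z_k$, and we have $-C\le R_k'\le-c$ at the labels concerned. Using \eqref{left} as in Step (iii), we obtain
$$\rho+|a-A_k|\le CD+o(1)\quad\text{on }Z_k,\qquad D=R_k(A_k-h)-s_* .$$
If $D<\omega^2$, this is the second alternative of (a). If $D\ge\omega^2$, the equality in \eqref{exact} gives the first alternative, with $\delta$ a small multiple of $\omega^2$.

Finally, $R_T(T-h)=T\psi(h/T)$, where $\psi(z)=R_{T}(T(1-z))/T$ does not depend on $T$, is strictly concave and vanishes at $0$. So the derivative of $R_T(T-h)$ in $T$ is $\psi(z)-z\psi'(z)>0$, with $z=h/T$. Since $\sqrt\omega\ll\eta$, we get $\pm D\ge c\eta$ when $T^k=T_\pm$. This proves assertion (b) of Proposition \ref{cycle}, and with it the theorem.
\end{proof}

\end{document}
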